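\documentclass{revtex4}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Exact Linearization of the Focusing Wave Equation in Similarity Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the radial focusing wave equation in three dimensions is
differentiably conjugate to its linearization on the global stable manifold of the
fundamental self--similar solution. No smallness is assumed, the scale invariant
norm is allowed for powers $p>3$, and for $p\geq 3$ the linearization is in turn
conjugate to the free wave equation. Without symmetry, in any dimension $d$, we determine
exactly for which powers and which integer Sobolev orders above $d/2$ a local
analytic conjugacy exists.
\end{abstract}

\maketitle

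\section{Introduction}

\subsection{Motivation}
The focusing wave equation $\chi_{tt}-\Delta\chi=|\chi|^{p-1}\chi$ has a blow up
solution which is constant in space. It is known as the fundamental self--similar
solution, or ODE blow up, and numerical experiments indicate that it governs
generic singularities (Ref.~\onlinecite{BCT}). In similarity coordinates it becomes an
equilibrium, and one may ask how much of the dynamics is captured by the
linearization. For radial data in three dimensions the linearized problem was solved by
Donninger in Ref.~\onlinecite{Don10}. Once the eigenvalue due to time translation is
projected away, the linearized flow in the energy space has the same spectrum and the same
growth bound as the free flow. Nonlinear stability has since been proved in many
settings, see Sec.~\ref{sec_known}. These theorems provide decay estimates for small
perturbations.

The aim of this paper is to replace such estimates by an equivalence of flows and to drop
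the smallness. We first show that the linearized semigroup is similar to the direct sum of
the free semigroup and a diagonal matrix (Theorem~\ref{thm_lin}). The main result,
Theorem~\ref{thm_global}, extends this to the nonlinear equation. Every radial solution
which converges to the fundamental solution enters a fixed invariant manifold of codimension
one within similarity time $\log 2$. This entire manifold is diffeomorphic to the linear
stable subspace, by a map which turns the nonlinear flow into the linearized one and is
analytic for odd $p$. The result holds in the $L^q$ analogues of the energy space for
$1<q<\infty$, down to and including the scale invariant exponent $q=\frac{p-1}{2}$.
For $p<3$ at most one value of $q$ is excluded. For $p\geq 3$ the deviation of the
central value $\chi(t,0)$ from the ODE profile is an \emph{arbitrary} $L^q$ function, and it
is a global coordinate in which the flow is that of the free wave equation.

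The classical linearization theorems do not apply, because the flow is not injective and
the eigenvalues fill a half plane, so that resonances of all orders occur. Instead we
exchange time and radius and solve outwards from the axis. In this direction the
equation is defocusing, which allows for large data. Sideways energy estimates are
a known tool in control theory (Ref.~\onlinecite{Zua}), and shooting from the origin is a
standard way of constructing self--similar profiles (e.g. Ref.~\onlinecite{KW}).

Finally we remove the symmetry assumption and work in $H^k\times H^{k-1}$, $k>\frac d2$, in any
dimension $d$. Here our result is local but sharp (Theorem~\ref{thm_local}). The flow on
the stable manifold is analytically conjugate to its linearization, unless $\frac{2}{p-1}$ is
an integer and $k\geq\frac d2+\frac{2}{p-1}+2$. In that case there is not even a $C^2$
conjugacy.

\subsection{Notations}
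Let $p>1$. We set $F(u):=|u|^{p-1}u$, $\Box:=\partial_t^2-\Delta$ and
$$ a:=\frac{2}{p-1},\qquad \kappa:=(a(a+1))^{1/(p-1)},\qquad
\mu:=F'(\kappa)=(a+1)(a+2),\qquad \lambda_n:=1+a-2n $$
for $n\in\mathbb{N}_0$. We always assume $1<q<\infty$, write $L^q:=L^q(0,2)$ and denote the norm by
$\|\cdot\|_q$. Functions are real--valued unless stated otherwise. A map between Banach
spaces is called \emph{regular} if it is $C^1$ and, in case $p$ is an odd integer, real
analytic. Positive constants $C$ may change from line to line.

\section{The Free Wave Equation}

\subsection{Similarity Coordinates and the Trace on the Axis}
Let $\chi$ be a radial function on $\mathbb{R}\times\mathbb{R}^3$. We normalize the blow up time to
$1$ and use $s:=1-t$ as the time variable. The similarity coordinates are $\tau=-\log s$ and
$\rho=r/s$. Extend $\psi:=r\chi$ to an odd function of $r$ and define the \emph{state} at
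time $s$ by
$$ \chi[s](z):=(\psi_r+\psi_t)|_{r=s-z}. $$
For $z\in(0,2s)$ it encodes the Cauchy data in the ball of radius $s$. The two components of
the unknown in Ref.~\onlinecite{Don10} are the odd and the even part of
$\rho\mapsto\chi[s](s-s\rho)$, so $L^2$ is the energy space used there. For free waves
$\chi[s](z)$ does not depend on $s$. Hence the free semigroup is
$$ S_0(\tau)f:=f(e^{-\tau}\cdot),\qquad \|S_0(\tau)f\|_q=e^{\tau/q}\|f\|_{L^q(0,2e^{-\tau})}. $$

Set $\xi:=s-r$ and $\eta:=s+r$. Radial functions on the domain of dependence of the unit ball
at $s=1$, taken in both time directions, are symmetric functions of $(\xi,\eta)\in(0,2)^2$.
We call this square the \emph{diamond} and write formulas for $\xi<\eta$. The equation
$\Box\chi=G$ reads $4\partial_\xi\partial_\eta[(\eta-\xi)\chi]=(\eta-\xi)G$. Let
$h(s):=\chi|_{r=0}$ be the \emph{trace} of $\chi$. Integration from the diagonal gives
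\begin{equation}
\label{eq_side}
\chi=Ah-KG,\qquad \chi[s]=h-B_sG,
\end{equation}
where
\begin{gather*}
Ah(\xi,\eta):=\frac{1}{\eta-\xi}\int_\xi^\eta h,\qquad
KG(\xi,\eta):=\frac{1}{4(\eta-\xi)}\iint_{\xi<\xi'<\eta'<\eta}(\eta'-\xi')G\,d\xi'd\eta',\\
B_sG(z):=\frac14\int_z^{2s-z}(\eta-z)G(z,\eta)\,d\eta.
\end{gather*}
In terms of the data $f:=\chi[1]$, Eq.~(\ref{eq_side}) is equivalent to Duhamel's formula
\begin{equation}
\label{eq_duh}
\chi=Af+DG,\qquad \chi[s]=f+(B_1-B_s)G,\qquad D:=AB_1-K.
\end{equation}
Since $(\eta-\xi)G$ is antisymmetric, $DG$ is given by the same integral as $KG$, but taken over
$$ \{\xi<\xi'<\eta<\eta',\ \xi'+\eta'<2\}\ \text{ if } s\leq1,\qquad
\{\xi'<\xi<\eta'<\eta,\ \xi'+\eta'>2\}\ \text{ if } s\geq1. $$
Thus $D$ preserves positivity, and both $D$ and $B_1-B_s$ involve only times between $1$ and $s$.

\subsection{Operator Formulation}
For symmetric measurable functions on the diamond we set
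$G^\flat(\xi):=\int_0^2|\eta-\xi||G(\xi,\eta)|d\eta$ and define
\begin{gather*}
\|u\|_X:=\inf\{\|b\|_q: b\geq0,\ |u|\leq Ab\},\qquad \|G\|_Z:=\|G^\flat\|_q,\\
\|V\|_Y:=\sup_{\|u\|_X\leq1}\|Vu\|_Z+\sup_{z}\iint_{\xi<z<\eta}|V|\,d\xi d\eta.
\end{gather*}
The spaces $X$, $Z$ and $Y$ will contain solutions, sources and potentials, respectively.
All three norms are monotone. The spaces $X$ and $Z$ are complete, as one sees by summing
majorants, and $X$ contains the bounded functions. From
$$ |KG|,|DG|\leq\tfrac14AG^\flat,\qquad |B_sG|\leq\tfrac14G^\flat $$
we see that $K,D:Z\to X$ and $B_1:Z\to L^q$ are bounded. For $G\in Z$ we take
Eqs.~(\ref{eq_side}) and (\ref{eq_duh}) as the definition of solution, trace and state.
Eq.~(\ref{eq_side}) is preserved under restriction to a smaller square along the diagonal and
under scaling, so a solution can be restarted from its state at any time.

\subsection{Estimates for Potentials}
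The use of the maximal function in the next lemma goes back to Klainerman and Machedon
(Ref.~\onlinecite{KM}).

\begin{lemma}
\label{lem_pot}
We have $s^{-2}\in Y$. If $0<m\leq q$, then $\||u|^{2m}\|_Y\leq C\|u\|_X^{2m}$.
\end{lemma}

\begin{proof}
Let $b,\tilde b\geq0$. Since $s^{-2}=4(\xi+\eta)^{-2}$, we have
$\iint_{\xi<z<\eta}s^{-2}\leq4\log2$ and
$$ (s^{-2}Ab)^\flat(\xi)\leq\frac4\xi\int_0^\xi b(z)dz+4\int_\xi^2\frac{b(z)}{z}dz. $$
Hardy's inequalities give the first claim. Let $M$ be the uncentered maximal operator. Then
$Ab(\xi,\eta)\leq\min\{Mb(\xi),Mb(\eta)\}$, and H\"older's inequality yields
$|\eta-\xi|(Ab)^m\leq2\|b\|_q^m$. Therefore
$$ \big((Ab)^{2m}A\tilde b\big)^\flat\leq2\|b\|_q^m\,M\tilde b\int_0^2(Mb)^m,\qquad
\iint(Ab)^{2m}\leq\Big(\int_0^2(Mb)^m\Big)^2. $$
The second claim follows from the boundedness of $M$ on $L^q$.
\end{proof}

For a time interval $I$ we write $1_I$ for the indicator function of $\{s\in I\}$.

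\begin{lemma}
\label{lem_inv}
(i) If $V\in Y$, then $1+KV$ is invertible on $X$. The same holds on every smaller square
along the diagonal.

(ii) If $|V|\leq|u|^{2m}$ with $u\in X$ and $0<m\leq q$, in particular if $V$ is bounded,
then $1-1_IDV$ is invertible on $X$ for every $I$.
\end{lemma}

\begin{proof}
(i) Set $\Lambda_z(\xi,\eta):=\frac14\int_\xi^z\int_z^\eta|V|d\eta'd\xi'\leq\|V\|_Y$. We claim that
$$ (K|V|)^nAb(\xi,\eta)\leq\frac{1}{\eta-\xi}\int_\xi^\eta\frac{\Lambda_z(\xi,\eta)^n}{n!}b(z)dz $$
for $b\geq0$. The induction step follows from Fubini's theorem and
$$ \frac14\int_\xi^z\int_z^\eta|V(\xi',\eta')|\Lambda_z(\xi',\eta')^nd\eta'd\xi'
\leq\int_z^\eta\Lambda_z(\xi,\eta')^n\partial_{\eta'}\Lambda_z(\xi,\eta')d\eta'
=\frac{\Lambda_z(\xi,\eta)^{n+1}}{n+1}. $$
Hence $\|(KV)^n\|\leq\|V\|_Y^n/n!$ and the Neumann series converges.

(ii) Split a majorant of $u$ into a bounded part and a part which is small in $L^q$. By
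Lemma~\ref{lem_pot} this gives $|V|\leq C_0+V_1$ with a constant $C_0$ and $V_1\geq0$,
$\|V_1\|_Y\leq1$. Equip $X$ with the equivalent norm $\|e^{-\gamma|s-1|}v\|_X$ and suppose
$e^{-\gamma|s-1|}|v|\leq Ab$. By the description of $D$ we have
$e^{-\gamma|s-1|}D(V_1|v|)\leq D(V_1Ab)$, and the right--hand side has norm at most
$\frac14\|b\|_q$. Moreover, $(\eta'-\xi')Ab\leq\|b\|_1$ implies
$$ e^{-\gamma|s-1|}D|v|\leq\frac{\|b\|_1}{4}\int_\eta^\infty e^{-\gamma(\eta'-\eta)/2}d\eta'
=\frac{\|b\|_1}{2\gamma} $$
for $s\leq1$, and the same bound holds for $s\geq1$. Thus $1_IDV$ is a contraction for large
$\gamma$.
\end{proof}

\section{The Wave Equation With a Power Nonlinearity}

\subsection{Definition of the System, Known Results}
\label{sec_known}
We consider the equation $\Box\chi=F(\chi)$, its fundamental self--similar solution
$\chi_0:=\kappa s^{-a}$, and the linearized equation
\begin{equation}
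\label{eq_lin}
\mathcal{L}v:=\Box v-\mu s^{-2}v=0.
\end{equation}
Both equations are invariant under the scaling
$$ \Gamma_\tau v(s,x):=e^{-a\tau}v(e^{-\tau}s,e^{-\tau}x), $$
which fixes $\chi_0$.

For odd $p$ and $q=2$, Ref.~\onlinecite{Don10} shows that the generator of the radial linearized
semigroup $S$ has the spectrum $\{\mathrm{Re}\lambda\leq\frac12\}\cup\{\lambda_0\}$ and that $S$
has the growth bound $\frac12$ on the stable subspace. Mode expansions at higher regularity are
given in Ref.~\onlinecite{DonA}. Nonlinear stability under small perturbations was obtained by
Donninger and Sch\"orkhuber (Refs.~\onlinecite{DonB,DS12,DS14,DS16}), by Merle and Zaag for
subconformal powers (Ref.~\onlinecite{MZ}), and by Ostermann for all $d$ and $p$, without
symmetry, in $H^k\times H^{k-1}$ with $k>\frac d2$ (Ref.~\onlinecite{Ost}). Radial stability in
the scale invariant Sobolev space was first proved for $d=3$, $p=5$ in Ref.~\onlinecite{Don17},
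which also contains the bound $Ce^{\tau/2}$ for the stable part of $S$ in that case. Extensions
to other energy critical and quintic equations are in Refs.~\onlinecite{DRao,Wal1,Wal2}.
The scale invariant $L^q$ norms used below were introduced by Duyckaerts and Roy
(Ref.~\onlinecite{DR}), and their local theory is due to Duyckaerts and Yang (Ref.~\onlinecite{DY}).

Closest in spirit to our results is the description of ODE blow up by the blow up surface and
one further function, due to Kichenassamy and Littman (Refs.~\onlinecite{KL,Kic}) and, for all
$d$ and $p$, to Kadar and Li (Ref.~\onlinecite{KaLi}). That correspondence is local, requires
high regularity and loses derivatives. We are not aware of an earlier conjugacy between the
nonlinear and the linearized flow in a fixed phase space.

\subsection{The Linearized Flow}
In any dimension we have
\begin{equation}
\label{eq_ind}
\mathcal{L}(s^\alpha\theta(x))=(\alpha+a+1)(\alpha-a-2)s^{\alpha-2}\theta-s^\alpha\Delta\theta.
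\end{equation}
Define $b_j$ by
\begin{equation}
\label{eq_bj}
b_0:=1,\qquad 2j(2j-2a-3)b_j=b_{j-1},
\end{equation}
as long as $2j\neq2a+3$. If $\lambda_n>0$, then $\sum_{j=0}^nb_js^{2j-a-1}\Delta^jr^{2n}$ solves
Eq.~(\ref{eq_lin}), is homogeneous of degree $-\lambda_n$ and has nonzero trace. We denote by
$\varphi_n$ its multiple with trace $s^{-\lambda_n}$.

Let $f\in L^q$. By Lemma~\ref{lem_inv}(ii) there is a unique $v$ with $v=Af+D(\mu s^{-2}v)$ and
$1_{[\delta,2]}v\in X$ for all $\delta>0$. Its trace $h=f+B_1(\mu s^{-2}v)$ belongs to
$L^q(\delta,2)$ and depends continuously on $f$ there. The linearized semigroup is
$S(\tau)f:=v[e^{-\tau}](e^{-\tau}\cdot)$.

\begin{theorem}
\label{thm_lin}
Suppose $\frac1q\neq\lambda_n$ for all $n$, and let $N$ be the largest $n$ with
$\lambda_n>\frac1q$. Then the trace has the form $h=\sum_{n=0}^Nc_ns^{-\lambda_n}+g$ with
$g\in L^q$. The map $Jf:=(c_0,\dots,c_N,g)$ is an isomorphism of $L^q$ onto
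$\mathbb{R}^{N+1}\times L^q$ and
$$ JS(\tau)J^{-1}=\mathrm{diag}(e^{\lambda_0\tau},\dots,e^{\lambda_N\tau})\oplus S_0(\tau). $$
If $\frac1q=\lambda_n$ for some $n$, then $S$ is not similar to the direct sum of $S_0$ and a
finite--dimensional semigroup.
\end{theorem}

\begin{proof}
We use Riemann's formula (see e.g. Ref.~\onlinecite{Cop}). A smooth solution of
$\phi_{ss}-\phi_{rr}=\mu s^{-2}\phi$ which is even in $r$ satisfies, for $0<s<1$,
$$ \phi(s,0)=\phi(1,1-s)+\int_0^{1-s}(R\phi_t+\phi\,\partial_{s'}R)|_{s'=1}\,dr,\qquad
R=P_{a+1}\Big(\frac{s^2+s'^2-r^2}{2ss'}\Big), $$
where $P_{a+1}$ is the Legendre function and $\phi$ is evaluated at $(s',r)$ in the integral.
We apply this to $\phi=(rv)_r$ and integrate the first term by parts. With $m:=z(2-z)$ we obtain
$$ h(s)=f(s)+\int_s^{2-s}k(s,z)f(z)dz,\qquad
k(s,z)=\frac{(2-z)^2-s^2}{4s}P_{a+1}'\Big(\frac{m+s^2}{2s}\Big), $$
first for smooth $f$ and then, by continuity, for $f\in L^q$.

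The expansion of the Legendre function at infinity (Ref.~\onlinecite{Erd}, Chapter 3) gives
$$ P_{a+1}'(y)=\sum_{n=0}^N\beta_ny^{a-2n}+O(y^{a-2N-2}),\qquad y\geq1. $$
Here $\beta_n$ is a nonzero multiple of $(a+1)a\cdots(a+1-2n)\neq0$. On the domain of
integration we have $s\leq m\leq1$. Expanding $(1+s^2/m)^{a-2n}$ and using
$s^2\leq s^2/m\leq(s/m)^2$, we find
$$ k(s,z)=\sum_{n=0}^Ns^{-\lambda_n}k_n(z)+O\big(s^{-\lambda_{N+1}}m^{\lambda_{N+1}-1}\big),
\qquad |k_n|\leq Cm^{\lambda_n-1}, $$
and $z^{1-\lambda_n}k_n(z)$ has a nonzero limit as $z\to0$. Since $\lambda_n>\frac1q$ for $n\leq N$,
the integrals $c_n:=\int_0^2k_nf$ converge. With $\tilde f(z):=|f(z)|+|f(2-z)|$, the function
$g:=h-\sum c_ns^{-\lambda_n}$ satisfies
$$ |g(s)|\leq|f(s)|+C\sum_{n=0}^Ns^{-\lambda_n}\int_0^sz^{\lambda_n-1}\tilde f(z)dz
+Cs^{-\lambda_{N+1}}\int_s^1z^{\lambda_{N+1}-1}\tilde f(z)dz $$
for $s<1$. Because $\lambda_{N+1}<\frac1q<\lambda_N$, Hardy's inequalities show that $g\in L^q$
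and that $J$ is bounded. The decomposition of $h$ is unique, since the $s^{-\lambda_n}$ are
linearly independent modulo $L^q$.

If $Jf=0$, then $v=-K(\mu s^{-2}v)$ on each square $(\delta,2-\delta)^2$. By
Lemma~\ref{lem_inv}(i) we get $v=0$ and hence $f=0$. Given $(c_0,\dots,c_N,g)$,
Lemmas~\ref{lem_pot} and \ref{lem_inv}(i) show that
$$ v:=\sum_{n=0}^Nc_n\varphi_n+(1+\mu Ks^{-2})^{-1}Ag $$
is a solution with data in $L^q$ and the required trace. Thus $J$ is an isomorphism. The formula
for $JS(\tau)J^{-1}$ holds because $S(\tau)$ replaces $h$ by $h(e^{-\tau}\cdot)$.

Finally, let $\frac1q=\lambda_n$ and suppose that $S$ is similar to a direct sum as in the
statement. The eigenvalue $\lambda_n$, with eigenvector $\varphi_n[1]$, belongs to the
finite--dimensional part, because $e^{-\tau/q}S_0(\tau)\to0$ strongly. Hence there is a
functional $\ell\neq0$ in $(L^q)^*$ with $\ell S(\tau)=e^{\lambda_n\tau}\ell$. Restrict it to the
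dense subspace $L^{\tilde q}$, where $\tilde q$ is slightly larger than $q$. By the first part of the
theorem, $\ell$ is a multiple of $f\mapsto\int k_nf$. This is impossible, since $k_n$ behaves like
$z^{1/q-1}$ near $0$ and so does not belong to $(L^q)^*$.
\end{proof}

We call $\mathcal{N}:=\{f\in L^q:c_0=0\}$ the stable subspace. For $p\geq3$ there is no
exceptional $q$ and $N=0$, so $S|_{\mathcal{N}}$ is similar to $S_0$. For $q=2$ this contains the
results of Ref.~\onlinecite{Don10} on the spectrum and the growth bound.

\subsection{Approximate Solutions}
If $N>0$, the slowly decaying solutions $\varphi_n$ need nonlinear corrections. We construct these
in any dimension and without symmetry, for later use in Sec.~\ref{sec_nonrad}.

A \emph{mode} is a solution of Eq.~(\ref{eq_lin}) which is a finite linear combination of the
functions $x^\gamma s^{2j-a-1}$, $x^\gamma s^{2j+a+2}$ and $x^\gamma s^{2j+a+2}\log s$, where $j\in\mathbb{N}_0$
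and $\gamma$ is a multi--index. By Eq.~(\ref{eq_ind}), a mode is determined by the polynomials
multiplying $s^{-a-1}$ and $s^{a+2}$, and these are arbitrary. Logarithms occur only if
$n_*:=2a+2$ is an odd integer. A term $x^\gamma s^\alpha\log^ls$ is given the \emph{weight}
$|\gamma|+\alpha+a$. On modes of weight $w$, the operator $\Gamma_\tau$ equals $e^{-w\tau}$ if there are
no logarithms, and it is $O((1+\tau)e^{-w\tau})$ in any case. We use bases consisting of modes of
definite weight. Each coordinate inherits the weight of its basis vector, and the weight of a
monomial in the coordinates is the sum of the weights of its factors.

\begin{lemma}
\label{lem_app}
Let $w_0\geq0$ and assume $a\notin\mathbb{N}$ or $w_0<n_*$. On the span of the modes with weights in
$(0,w_0]$ there is a polynomial map $\varphi\mapsto U_\varphi=\chi_0+\varphi+O(|\varphi|^2)$ with
the following properties.
\begin{itemize}
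\item The coefficient of a monomial of weight $w$ is a finite sum of terms of weight $w$, and
$\Gamma_\tau U_\varphi=U_{\Gamma_\tau\varphi}$.
\item The error $\mathcal{R}(\varphi):=(F(U_\varphi)-\Box U_\varphi)|_{s=1}$ is holomorphic for small
complex $\varphi$, with values in $C^k(\{|x|\leq1\})$ for any $k$. There is $w_1>w_0$ such that
$\|\mathcal{R}(\Gamma_\tau\varphi)\|_{C^k}\leq Ce^{-w_1\tau}|\varphi|^2$ for these $\varphi$ and $\tau\geq0$.
\item If $w_0<n_*$ and $\varphi$ is radial, then $U_\varphi$ is radial.
\end{itemize}
\end{lemma}

\begin{proof}
We start from the formal expansion at a blow up surface (cf. Refs.~\onlinecite{KL,Kic,KaLi}). Let
$\theta$ and $\nu$ be formal power series in $x$ with $\theta=O(|x|^2)$, and set
$\sigma:=s+\theta(x)$, $l:=\log\sigma$. In the coordinates $(\sigma,x)$,
$$ \Box=(1-|\nabla\theta|^2)\partial_\sigma^2-2\nabla\theta\cdot\nabla\partial_\sigma
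-\Delta\theta\,\partial_\sigma-\Delta. $$
We look for a formal solution $\sum_m\sigma^{m-a}u_m(x,l)$, where $m\in\mathbb{N}_0+n_*\mathbb{N}_0$, the
$u_m$ are polynomials in $l$, and $u_0=\kappa(1-|\nabla\theta|^2)^{a/2}$. For $m>0$ the
equation takes the form
$$ (\partial_l+m+1)(\partial_l+m-n_*)u_m=Q_m, $$
where $Q_m$ is determined by $\theta$ and the $u_{m'}$ with $m'<m$. For $m\neq n_*$ there is a
unique polynomial solution. For $m=n_*$ we take $u_{n_*}=\nu+\mathcal{O}[\theta]\,l$ with
$\mathcal{O}[\theta]:=Q_{n_*}/(n_*+1)$. If $n_*\notin\mathbb{N}$, then $\mathcal{O}=0$, because all
smaller indices are integers. By uniqueness, $\Gamma_\tau$ acts on the parameters by
\begin{equation}
\label{eq_act}
\theta\mapsto e^\tau\theta(e^{-\tau}\cdot),\qquad
\nu\mapsto e^{-n_*\tau}(\nu-\tau\mathcal{O}[\theta])(e^{-\tau}\cdot).
\end{equation}

Give the Taylor coefficients of degree $j$ of $\theta$ and $\nu$ the weights $j-1$ and $j+n_*$,
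respectively. By induction, the coefficient in $u_m$ of a monomial of weight $w$ is a homogeneous
polynomial in $x$ of degree $w-m$. We now insert $\sigma=s+\theta$ and expand. This gives a formal
solution which is a power series in the Taylor coefficients, and the coefficient of a monomial of
weight $w$ is a finite sum of terms of weight $w$. The constant term is $\chi_0$. The linear term
is the formal sum of modes in which $s^{-a-1}$ and $s^{a+2}$ are multiplied by $-a\kappa\theta$ and $\nu$. We
discard all monomials of weight greater than $w_0$. This commutes with Eq.~(\ref{eq_act}), which
preserves weights.

If $w_0<n_*$ or $n_*\notin\mathbb{N}$, the action on the remaining parameters is linear. Otherwise
$n_*$ is odd, as $a\notin\mathbb{N}$. By Eqs.~(\ref{eq_ind}) and (\ref{eq_bj}), the linear part
$\mathcal{O}_1$ of $\mathcal{O}$ is then a nonzero multiple of $\Delta^{(n_*+1)/2}$. On polynomials it
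has a linear right inverse $\mathcal{O}_1^{-1}$ which raises the degree of homogeneity by $n_*+1$. Set
$\tilde\theta:=\theta+\mathcal{O}_1^{-1}(\mathcal{O}[\theta]-\mathcal{O}_1\theta)$. This substitution
preserves weights and changes each coefficient by a polynomial in coefficients of lower weight.
It therefore has a polynomial inverse. Since $\mathcal{O}[\theta]=\mathcal{O}_1\tilde\theta$, the action
is linear in $(\tilde\theta,\nu)$.

In all cases we may now use the linear term $\varphi$ as the parameter, and this defines
$U_\varphi$. The Taylor series of $\mathcal{R}$ contains only monomials of degree at least two and
weight greater than $w_0$. Hence $\mathcal{R}$ is a finite sum of such monomials times holomorphic
functions, which gives the estimate. For $w_0<n_*$ the construction commutes with rotations.
\end{proof}

\subsection{The Nonlinear Flow}
For the rest of this section we return to radial functions in three dimensions and assume
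\begin{equation}
\label{eq_ass}
q\geq\frac{p-1}{2},\qquad \frac1q\neq\lambda_n\ \text{ for all } n.
\end{equation}
The first condition is equivalent to $a\geq\frac1q$. It is necessary even for linear stability,
since the norm of $e^{-a\tau}S_0(\tau)$ is $e^{(1/q-a)\tau}$. We apply Lemma~\ref{lem_app} with
$w_0=a-\frac1q$. The mode $\varphi_n$ has weight $2n-1$, so $U_\varphi$ is defined on
$E:=\mathrm{span}\{\varphi_1,\dots,\varphi_N\}$. If $N=0$, then $E=\{0\}$ and $U_0=\chi_0$.

\begin{lemma}
\label{lem_nem}
The maps $F:X\to Z$ and
$$ G:E\times X\to Z,\qquad G(\varphi,u):=F(U_\varphi+u)-\Box U_\varphi, $$
are regular. The derivative of $G$ with respect to $u$ is multiplication by $F'(U_\varphi+u)\in Y$.
\end{lemma}

\begin{proof}
For every $\varepsilon>0$ we have
$|F'(\alpha+\beta)-F'(\alpha)|\leq\varepsilon|\alpha|^{p-1}+C_\varepsilon|\beta|^{p-1}$. Together with
Lemma~\ref{lem_pot} this shows that $u\mapsto F(U+u)-F(U)$ is $C^1$ from $X$ to $Z$ for $U=0$ and
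for $U=\chi_0$. For odd $p$ these maps are continuous polynomials and $N=0$, so the proof is
complete in that case.

In general, let $\varphi$ vary in a bounded set. Choose a smooth cut--off $\zeta(s)$, equal to $1$
near $0$, with support so small that $\Xi:=1+\zeta(U_\varphi/\chi_0-1)$ takes values in
$[\frac12,2]$. With $\tilde u:=u+(1-\zeta)(U_\varphi-\chi_0)$ we have
$$ G(\varphi,u)=\Xi^p\big[F(\chi_0+\tilde u/\Xi)-F(\chi_0)\big]+\big[F(\Xi\chi_0)-\Box U_\varphi\big]. $$
The first term is $C^1$, since $L^\infty$ acts boundedly on $X$ and $Z$. By Lemma~\ref{lem_app} and
Cauchy's estimates, the second is $s^{w_1-a-2}$ times a $C^1$ function of $\varphi$ with values in
$L^\infty$. Now $w_1-a>-\frac1q$, and convexity gives $s^{-\lambda}\leq A(z^{-\lambda})$ for
$\lambda\geq0$. Hence $s^{w_1-a}\in X$, and $s^{w_1-a-2}\in Z$ by Lemma~\ref{lem_pot}. Finally,
$|F'(U_\varphi+u)|\leq C(s^{-2}+|u|^{p-1})\in Y$.
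\end{proof}

Let $I\subset[0,2]$ be a closed interval containing $1$. We say that $f\in L^q$ has a
\emph{solution on $I$} if there is $\chi\in X$ with $\chi=1_I(Af+DF(\chi))$. For $q=2$, Minkowski's
inequality shows that the usual finite energy solutions with $F(\chi)\in L^1_tL^2_x$ are of this
type. Lemma~\ref{lem_inv}(ii), applied to the difference of two solutions, gives uniqueness.
Together with the implicit function theorem it shows that the data with a solution on $I$ form an
open set, on which $f\mapsto\chi$ is regular.

If $f$ has a solution on $[e^{-\tau},1]$, we set
$$ \Sigma(\tau)f:=(\Gamma_\tau\chi)[1]=e^{-a\tau}\chi[e^{-\tau}](e^{-\tau}\cdot). $$
This is the nonlinear flow in similarity coordinates. It has the equilibrium
$f_0(z):=\chi_0[1](z)=\kappa(1+a(1-z))$, with linearization $e^{-a\tau}S(\tau)$. We define
$$ \mathcal{B}:=\{f\in L^q:\Sigma(\tau)f\text{ exists for all }\tau\geq0\text{ and tends to }f_0\},
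\qquad \mathcal{W}:=\Sigma(\log2)\mathcal{B}\subset\mathcal{B}, $$
and call $\mathcal{W}$ the \emph{global stable manifold}. The purpose of the delay $\log2$ is that
every $f\in\mathcal{W}$ also has a solution on $[1,2]$, and hence on the whole diamond.

\subsection{Solutions With Prescribed Trace}
The next lemma is the step where the sign of the nonlinearity matters.

\begin{lemma}
\label{lem_goursat}
Let $\varrho$ be a positive nonincreasing $C^1$ function on $[0,2\delta]$. For any absolutely
continuous data on $\{\alpha=0\}$ and $\{\beta=0\}$ which agree at the origin, the equation
$w_{\alpha\beta}+\varrho(\alpha+\beta)F(w)=0$ has a continuous solution on $[0,\delta]^2$ in the
integrated sense. It is absolutely continuous in each variable.
\end{lemma}

\begin{proof}
Let $F_R$ be the continuous function which equals $F$ on $[-R,R]$ and is constant on each side of
this interval. Picard iteration gives a solution $w$ of the equation with $F_R$, and
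$w-w(\cdot,0)-w(0,\cdot)$ is $C^1$. Set $\Pi(w):=1+\int_0^wF_R$, so that $|F_R|\leq(p+1)\Pi$. We have
$w_\beta=\ell+m$, where
$$ \ell(\beta):=w_\beta(0,\beta)\in L^1,\qquad m(\alpha,\beta):=-\int_0^\alpha\varrho F_R(w)d\alpha'. $$
The function $\mathcal{E}(\beta):=\int_0^\delta\varrho\,\Pi(w)d\alpha$ is absolutely continuous and
$$ \mathcal{E}'\leq\int_0^\delta\varrho F_R(w)(m+\ell)d\alpha
=-\frac12m(\delta,\beta)^2+\ell\int_0^\delta\varrho F_R(w)d\alpha\leq(p+1)|\ell|\mathcal{E}. $$
By Gronwall's inequality $\mathcal{E}$ is bounded independently of $R$. The same then holds for
$|m|\leq(p+1)\mathcal{E}$ and for $w$. Thus $F_R(w)=F(w)$ if $R$ is large.
\end{proof}

\begin{proposition}
\label{prop_side}
For every $(\varphi,g)\in E\times L^q$ the equation
\begin{equation}
\label{eq_u}
u=Ag-KG(\varphi,u)
\end{equation}
has a unique solution $u=u(\varphi,g)\in X$, and $(\varphi,g)\mapsto u$ is regular.
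\end{proposition}

\begin{proof}
The difference of two solutions lies in the kernel of $1+KV$ for some $V\in Y$. Hence
Lemma~\ref{lem_inv}(i) gives uniqueness, also on smaller squares. Once existence is known,
regularity follows from the same lemma and the implicit function theorem.

Fix $(\varphi,g)$ and set $G_0:=G(\varphi,0)$. By the inverse function theorem, the range of
$u\mapsto u+K[G(\varphi,u)-G_0]$ contains a neighbourhood of $0$ in $X$. Let $z_j:=j\delta$, where
$2/\delta$ is a large integer, and $H_j:=[z_j,z_{j+2}]$. If we cut off $g$ to $H_j$ and $G_0$ to
$H_j\times H_j$, then $Ag-KG_0$ is unchanged on $H_j\times H_j$, and its norm becomes at most
$\||g|+G_0^\flat\|_{L^q(H_j)}$. For small $\delta$ we therefore obtain solutions of
Eq.~(\ref{eq_u}) on all squares $H_j\times H_j$. They agree on the overlaps. By Eq.~(\ref{eq_u}),
$(\eta-\xi)u$ is continuous on these closed squares and absolutely continuous in each variable.

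We fill in the remaining cells $[z_i,z_{i+1}]\times[z_j,z_{j+1}]$, $j\geq i+2$, in the order of
increasing $j-i$. On such a cell $\eta-\xi\geq\delta$ and $U_\varphi$ is smooth. The function
$w:=(\eta-\xi)(U_\varphi+u)$ is already known on the sides $\xi=z_{i+1}$ and $\eta=z_j$. In the
variables $\alpha:=z_{i+1}-\xi$ and $\beta:=\eta-z_j$ it has to satisfy
$$ w_{\alpha\beta}+\tfrac14(z_j-z_{i+1}+\alpha+\beta)^{1-p}F(w)=0, $$
so Lemma~\ref{lem_goursat} applies. The resulting $u$ is bounded on the new cells, and thus
$u\in X$. On each new cell, the function $(\eta-\xi)(u-Ag+KG(\varphi,u))$ has vanishing mixed
derivative, and by induction it vanishes on two adjacent sides. Hence Eq.~(\ref{eq_u}) holds
everywhere.
\end{proof}

The function $\chi:=U_\varphi+u(\varphi,g)$ is a solution on $[\delta,2]$ for every $\delta>0$, and its
trace is $U_\varphi|_{r=0}+g$. We denote its data by
$$ \Omega(\varphi,g):=U_\varphi[1]+g-B_1G(\varphi,u(\varphi,g)). $$

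\subsection{Global Linearization}

\begin{lemma}
\label{lem_omega}
The map $\Omega:E\times L^q\to L^q$ is regular and injective, takes values in $\mathcal{W}$, and satisfies
\begin{equation}
\label{eq_equiv}
\Sigma(\tau)\Omega(\varphi,g)=\Omega(\Gamma_\tau\varphi,e^{-a\tau}S_0(\tau)g),\qquad\tau\geq0.
\end{equation}
Moreover, $\Omega(0)=f_0$ and $\Omega'(0)(\sum c_n\varphi_n,g)=J^{-1}(0,c_1,\dots,c_N,g)$.
\end{lemma}

\begin{proof}
Regularity follows from Proposition~\ref{prop_side}, and Eq.~(\ref{eq_equiv}) follows from its
uniqueness statement and scaling. We have $G(0,0)=0$ and $\partial_\varphi G(0,0)=0$. Differentiating
Eq.~(\ref{eq_u}) at $0$ therefore reproduces the formula for $J^{-1}$ in the proof of
Theorem~\ref{thm_lin}.

The linear map on the right--hand side of Eq.~(\ref{eq_equiv}) tends to $0$ strongly, also when
$a=\frac1q$. Hence $\Omega$ takes values in $\mathcal{B}$. This linear map is surjective for each
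$\tau$, so $\Omega$ takes values in $\mathcal{W}$.

Suppose $\Omega(\varphi,g)=\Omega(\tilde\varphi,\tilde g)$. Then the two solutions coincide, so
$U_\varphi-U_{\tilde\varphi}\in X$. By Lebesgue's differentiation theorem its trace is in $L^q$. If
$n$ were the first index at which the coordinates of $\varphi$ and $\tilde\varphi$ differ, this
trace would be asymptotic to $(c_n-\tilde c_n)s^{-\lambda_n}\notin L^q$ as $s\to0$. Hence
$\varphi=\tilde\varphi$, and Eq.~(\ref{eq_u}) gives $g=\tilde g$.
\end{proof}

By Theorem~\ref{thm_lin} and the inverse function theorem, the map
$(c_0,\varphi,g)\mapsto c_0\varphi_0[1]+\Omega(\varphi,g)$ is a diffeomorphism of a neighbourhood
of $0$ onto a neighbourhood $\mathcal{U}$ of $f_0$. We write its inverse as $(\Theta_0,\Theta_1)$,
where $\Theta_0$ is the component $c_0$. If $\Theta_0(f)=0$, then $f=\Omega(\Theta_1(f))$.

Next we adjust the blow up time, as in Ref.~\onlinecite{DS12}. Data on the ball of radius $T$,
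rescaled to the unit ball, are given by $f^T(z):=T^af(1+T(z-1))$.

\begin{lemma}
\label{lem_time}
For every small $\varepsilon>0$ there is $\delta>0$ such that, if
$\|f-f_0\|_{L^q(-\varepsilon,2+\varepsilon)}<\delta$, then $\Theta_0(f^T)=0$ for some $T$ with
$|T-1|<\varepsilon$. Moreover, $\Theta_0$ vanishes on $\mathcal{B}\cap\mathcal{U}'$ for an open
neighbourhood $\mathcal{U}'\subset\mathcal{U}$ of $f_0$.
\end{lemma}

\begin{proof}
We have $\partial_Tf_0^T|_{T=1}=a\kappa(1+(a+1)(1-z))=a\kappa\varphi_0[1]$. Thus $\Theta_0(f_0^T)$
has opposite signs at $T=1\pm\varepsilon$. For small $\delta$ the same holds for the continuous
function $T\mapsto\Theta_0(f^T)$, which therefore has a zero.

Now let $f\in\mathcal{B}$ be close to $f_0$, and extend it by $f_0$ outside $(0,2)$. Then both $f$
and $f^T$ belong to $\mathcal{B}$. If $T\neq1$, one of the two light cones lies strictly inside the
other. By restriction, the data $\tilde f\in\{f,f^T\}$ of the smaller cone have a solution $\chi$
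on the closed interval $[0,1]$. Eq.~(\ref{eq_duh}) then gives
$$ \|\Sigma(\tau)\tilde f\|_q\leq e^{(1/q-a)\tau}\big\||\tilde f|+F(\chi)^\flat\big\|_{L^q(0,2e^{-\tau})}\to0, $$
which contradicts $\tilde f\in\mathcal{B}$. Hence $T=1$.
\end{proof}

From now on we identify $\mathcal{N}$ with $E\times L^q$ by means of $J$.

\begin{theorem}
\label{thm_global}
Let $p>1$ and $1<q<\infty$ satisfy Eq.~(\ref{eq_ass}). Then $\mathcal{W}$ is an embedded $C^1$
submanifold of $L^q$ of codimension one, and it is relatively open in $\mathcal{B}$. The map $\Omega$ is a
$C^1$ diffeomorphism of the whole space $\mathcal{N}$ onto $\mathcal{W}$, with $\Omega(0)=f_0$,
$\Omega'(0)=1$ and
$$ \Sigma(\tau)\circ\Omega=\Omega\circ e^{-a\tau}S(\tau),\qquad\tau\geq0. $$
For odd $p$ the manifold and the diffeomorphism are real analytic. If $N=0$, in particular if
$p\geq3$, the map which sends data to the trace of $\chi-\chi_0$ is a diffeomorphism of
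$\mathcal{W}$ onto $L^q$, and it conjugates $\Sigma(\tau)$ to the free flow $e^{-a\tau}S_0(\tau)$.
\end{theorem}

\begin{proof}
Let $f_*\in\mathcal{W}$ and choose $\tau$ with $\Sigma(\tau)f_*\in\mathcal{U}'$. Every $f$ in a small
$L^q$ neighbourhood of $f_*$ has a solution $\chi_f$ on $[e^{-\tau},2]$ and satisfies
$\Sigma(\tau)f\in\mathcal{U}'$. For these $f$ we define
\begin{gather*}
(\tilde\varphi,\tilde g):=\Theta_1(\Sigma(\tau)f),\qquad\varphi:=\Gamma_{-\tau}\tilde\varphi,\\
u:=1_{[e^{-\tau},2]}(\chi_f-U_\varphi)+1_{(0,e^{-\tau})}\Gamma_{-\tau}u(\tilde\varphi,\tilde g)\in X,
\qquad g:=f-U_\varphi[1]+B_1G(\varphi,u).
\end{gather*}
The map $\Theta(f):=(\varphi,g)$ is regular.

Suppose in addition that $f\in\mathcal{B}$. By Lemma~\ref{lem_time} we have
$\Sigma(\tau)f=\Omega(\tilde\varphi,\tilde g)$. Uniqueness for the Cauchy problem shows that
$U_\varphi+u$ is the solution with data $f$ on the whole diamond. Subtracting Duhamel's formula for
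$U_\varphi$, we get
$$ u=A(f-U_\varphi[1])+DG(\varphi,u)=Ag-KG(\varphi,u). $$
Thus $u=u(\varphi,g)$ and $f=\Omega(\Theta(f))$.

It follows that $\Omega$ maps onto $\mathcal{W}$ and that $\mathcal{W}$ is open in $\mathcal{B}$. Since
$\Omega$ is injective, its inverse coincides near $f_*$ with the restriction of the regular map
$\Theta$. Hence $\Omega$ is a homeomorphism onto $\mathcal{W}$ and its derivative is everywhere left
invertible, so $\Omega$ is an embedding. The codimension of the range is locally constant among
left invertible operators, and it equals one for $\Omega'(0)$. The remaining assertions follow from
Lemma~\ref{lem_omega} and Theorem~\ref{thm_lin}.
\end{proof}

We note three consequences. First, $\Omega$ is bi--Lipschitz near $0$. For
$f=\Omega(\sum c_n\varphi_n,g)$ and large $\tau$, the distance $\|\Sigma(\tau)f-f_0\|_q$ is
therefore bounded above and below by constant multiples of
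$$ \sum_{n=1}^N|c_n|e^{-(2n-1)\tau}+e^{-(a-1/q)\tau}\|g\|_{L^q(0,2e^{-\tau})}. $$
This describes all possible rates of convergence. At the scale invariant exponent the convergence
can be arbitrarily slow.

Second, Lemma~\ref{lem_time} shows that $\chi_0$ is asymptotically stable in $L^q$ up to a shift of
the blow up time. For $p>3$ this includes $q=\frac{p-1}{2}$. For $p>5$ the norm of this space is
controlled by the scale invariant Sobolev norm of the radial data (Ref.~\onlinecite{DR}).

Third, the continuum of eigenvalues found in Ref.~\onlinecite{Don10} persists in the nonlinear
equation at any amplitude. If $p\geq3$, $\mathrm{Re}\lambda<\frac1q$ and $c\in\mathbb{C}$, then exactly
one solution with data in $\mathcal{W}$ has the trace $\kappa s^{-a}+\mathrm{Re}(cs^{-\lambda})$.

\section{Perturbations Without Symmetry}
\label{sec_nonrad}

\subsection{Forward and Backward Estimates for the Linearized Flow}
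Let $d\geq1$, let $k>\frac d2$ be an integer, and set $\omega:=k-\frac d2+a$. We work in
$\mathcal{H}^k:=H^k\times H^{k-1}$ of the unit ball in $\mathbb{R}^d$, with norm $\|\cdot\|$. To a function
$v(s,x)$ we associate
$$ \mathbf{v}(\tau):=\big(s^av(s,s\,\cdot),\,s^{a+1}v_t(s,s\,\cdot)\big),\qquad s=e^{-\tau}. $$
Eq.~(\ref{eq_lin}) defines a strongly continuous semigroup $\mathbf{S}(\tau)$ on $\mathcal{H}^k$. It now
includes the factor $e^{-a\tau}$. We identify modes with their data at $s=1$, so that
$\mathbf{S}(\tau)=\Gamma_\tau$ on modes. The nonlinear equation for $v=\chi-\chi_0$ reads
\begin{equation}
\label{eq_mild}
\mathbf{v}(\tau)=\mathbf{S}(\tau)\mathbf{v}(0)+\int_0^\tau\mathbf{S}(\tau-\sigma)\mathbf{N}(\mathbf{v}(\sigma))d\sigma,
\qquad\mathbf{N}(\mathbf{v}):=(0,F(\kappa+v_1)-F(\kappa)-\mu v_1).
\end{equation}
Since $H^k$ is a Banach algebra, $\mathbf{N}$ extends holomorphically to a complex neighbourhood of $0$.

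\begin{lemma}
\label{lem_fourier}
There is a bounded projection $\mathbf{P}$ onto the span of the modes of weight less than $\omega$ which
commutes with $\mathbf{S}(\tau)$ and satisfies
$$ \|\mathbf{S}(\tau)(1-\mathbf{P})\|\leq C(1+\tau)^{3/2}e^{-\omega\tau},\qquad\tau\geq0. $$
If $a\in\mathbb{N}$, the exponent $\frac32$ can be replaced by $\frac12$. Moreover, $\mathbf{S}$ extends to a
strongly continuous family on $\mathbb{R}$ such that $\|\mathbf{S}(-\tau)\|\leq Ce^{\omega\tau}$ and
$\mathbf{S}(\tau)\mathbf{S}(\sigma)=\mathbf{S}(\tau+\sigma)$ for $\tau\geq0$, $\sigma\in\mathbb{R}$.
\end{lemma}

\begin{proof}
Extend $\mathbf{f}\in\mathcal{H}^k$ by a bounded linear operator to compactly supported data on $\mathbb{R}^d$.
By adding bump functions outside the unit ball we arrange that all moments up to a large fixed
order vanish. Let $v$ be the corresponding solution of Eq.~(\ref{eq_lin}) for $s>0$, and set
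$\mathbf{S}(\tau)\mathbf{f}:=\mathbf{v}(\tau)$ for all real $\tau$. The composition law follows from finite speed of
propagation.

The spatial Fourier transform of $v$ is $\sum_{j=1}^2\alpha_j(\zeta)y_j(s|\zeta|)$, where $y_1,y_2$
are the Frobenius solutions of $y''+(1-\mu z^{-2})y=0$ with indices $-a-1$ and $a+2$. They are
$z^{-a-1}$ and $z^{a+2}$ times even entire functions, except that $y_1$ contains an additional
multiple of $y_2\log z$ if $2a+2$ is odd. Both are bounded, together with their derivatives, for
$z\geq1$, and their Wronskian is constant. Using the vanishing moments we get
$$ \||\zeta|^k\alpha_j\|_{L^2}\leq C\|\mathbf{f}\|,\qquad
|\alpha_j(\zeta)|\leq C|\zeta|^{a+1}\|\mathbf{f}\|\ \text{ for }|\zeta|\leq1. $$
By Plancherel's theorem and scaling, the frequencies with $s|\zeta|\geq1$ contribute at most
$Cs^\omega\|\mathbf{f}\|$ to $\|\mathbf{v}(\tau)\|$, for every $s>0$. If $s\geq1$, the other frequencies
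contribute at most $Cs^a\sum_j\int_{|\zeta|\leq1}(s|\zeta|)^{-a-1}|\alpha_j|\leq C\|\mathbf{f}\|$. This proves
the backward bound.

Now let $s\leq1$. For $s|\zeta|<1$ we expand $e^{ix\cdot\zeta}y_j(s|\zeta|)$ into terms which are
homogeneous in $\zeta$, up to a logarithm. For fixed $\zeta$, the term of degree $m$ is a (complex)
mode of weight $m+a$. We keep the terms with $m<k-\frac d2$ and integrate them against $\alpha_j$
over all of $\mathbb{R}^d$. With the normalization of the Fourier inversion formula, this defines a mode
$\mathbf{P}\mathbf{f}$ which depends boundedly on $\mathbf{f}$. By the Cauchy--Schwarz inequality, the error from
adding the region $s|\zeta|\geq1$ is bounded by a sum of terms
$$ Cs^a\int_{s|\zeta|\geq1}(s|\zeta|)^m\big(1+\log(s|\zeta|)\big)|\alpha_j|\,d\zeta\leq Cs^\omega\|\mathbf{f}\|. $$
The remainder of the expansion contributes at most
$$ Cs^a\sum_j\int_{s|\zeta|<1}(s|\zeta|)^{k-d/2}\big(1+|\log(s|\zeta|)|\big)|\alpha_j|\,d\zeta
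\leq C(1+\tau)^{3/2}s^\omega\|\mathbf{f}\|. $$
Both estimates hold in $C^k$ of the unit ball, for both components of $\mathbf{v}(\tau)$. For
$a\in\mathbb{N}$ there is no logarithm and we get the exponent $\frac12$. No nonzero sum of modes of weight
less than $\omega$ decays this fast. Hence the estimate determines $\mathbf{P}\mathbf{f}$ uniquely, and so
$\mathbf{P}$ is a real projection which commutes with the semigroup.
\end{proof}

The modes of nonpositive weight are spanned by $s^{-a-1}$ and the $x_js^{-a-1}$. They come from
time translation and Lorentz boosts. Let $\mathcal{N}^k$ be the space of all $\mathbf{f}$ for which
$\mathbf{P}\mathbf{f}$ contains none of them, and fix $0<\gamma<\min\{1,\omega\}$. On $\mathcal{N}^k$ the semigroup
decays at a rate strictly greater than $\gamma$. Let $\mathcal{W}^k$ be the set of data of those solutions of
Eq.~(\ref{eq_mild}) for which $\sup_{\tau\geq0}e^{\gamma\tau}\|\mathbf{v}(\tau)\|$ is small. By the
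Lyapunov--Perron construction, $\mathcal{W}^k$ is near $0$ an analytic graph over $\mathcal{N}^k$ which
is tangent to $\mathcal{N}^k$. This is the local stable manifold, and it has codimension $d+1$.

\subsection{Local Linearization and Its Obstruction}
By a \emph{linearizing map} we mean a diffeomorphism $\Omega$ between neighbourhoods of $0$ in
$\mathcal{N}^k$ and in $\mathcal{W}^k$ such that $\Omega(0)=0$ and $\tau\mapsto\Omega(\mathbf{S}(\tau)\mathbf{f})$ solves
Eq.~(\ref{eq_mild}) for all small $\mathbf{f}$. We construct it as a wave operator, following the idea of
Nelson's proof of Sternberg's theorem (Ref.~\onlinecite{Nel}). The right inverses $\mathbf{S}(-\tau)$ take
the place of the backward flow.

\begin{theorem}
\label{thm_local}
Let $d\geq1$, $p>1$ and let $k>\frac d2$ be an integer. If $a\notin\mathbb{N}$ or $k<\frac d2+a+2$, there is
a real analytic linearizing map with $\Omega'(0)=1$. In all other cases there is no linearizing map
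of class $C^2$.
\end{theorem}

\begin{proof}
\emph{Existence.} The hypothesis allows us to apply Lemma~\ref{lem_app} with $w_0=\omega$. For
$\mathbf{f}\in\mathcal{N}^k$ let $\Omega_1(\mathbf{f})$ be the sum of $(1-\mathbf{P})\mathbf{f}$ and the data of
$U_{\mathbf{P}\mathbf{f}}-\chi_0$. Then $\mathbf{y}(\tau):=\Omega_1(\mathbf{S}(\tau)\mathbf{f})$ solves Eq.~(\ref{eq_mild}) with
the source $\mathbf{N}(\mathbf{y}(\sigma))-\mathbf{E}(\mathbf{S}(\sigma)\mathbf{f})$, where
$$ \mathbf{E}(\mathbf{f}):=\mathbf{N}(\Omega_1(\mathbf{f}))-\mathbf{N}(\Omega_1(\mathbf{P}\mathbf{f}))+(0,\mathcal{R}(\mathbf{P}\mathbf{f})). $$
The difference of the first two terms is $O(\|\mathbf{f}\|\|(1-\mathbf{P})\mathbf{f}\|)$. By Lemmas~\ref{lem_app} and
\ref{lem_fourier} there is $\omega'>\omega$ such that
$\|\mathbf{E}(\mathbf{S}(\tau)\mathbf{f})\|\leq Ce^{-\omega'\tau}\|\mathbf{f}\|^2$ for small $\mathbf{f}$. Consider the equation
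$$ \mathbf{z}(\tau)=-\int_\tau^\infty\mathbf{S}(\tau-\sigma)\big[\mathbf{N}(\mathbf{y}(\sigma)+\mathbf{z}(\sigma))
-\mathbf{N}(\mathbf{y}(\sigma))+\mathbf{E}(\mathbf{S}(\sigma)\mathbf{f})\big]d\sigma. $$
We have $\int_\tau^\infty e^{\omega(\sigma-\tau)}e^{-\omega'\sigma}d\sigma=Ce^{-\omega'\tau}$ and
$\mathbf{N}'(0)=0$. Hence the right--hand side is a contraction on a small ball of continuous functions
in the norm $\sup_{\tau\geq0}e^{\omega'\tau}\|\mathbf{z}(\tau)\|$, and the fixed point has norm
$O(\|\mathbf{f}\|^2)$. The iteration converges uniformly for small complex $\mathbf{f}$. Therefore
$$ \Omega(\mathbf{f}):=\mathbf{y}(0)+\mathbf{z}(0)=\mathbf{f}+O(\|\mathbf{f}\|^2) $$
is analytic. By the composition law in Lemma~\ref{lem_fourier}, $\mathbf{y}+\mathbf{z}$ solves
Eq.~(\ref{eq_mild}), so $\Omega$ takes values in $\mathcal{W}^k$. It is a local diffeomorphism onto
$\mathcal{W}^k$ by the inverse function theorem. Finally, $\mathbf{z}(\cdot+\tau)$ is the fixed point
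belonging to $\mathbf{S}(\tau)\mathbf{f}$, which gives $\mathbf{y}(\tau)+\mathbf{z}(\tau)=\Omega(\mathbf{S}(\tau)\mathbf{f})$.

\emph{Nonexistence.} Let $a\in\mathbb{N}$ and $\omega\geq2a+2$. With $b_j$ from Eq.~(\ref{eq_bj}), the function
$\phi_\alpha(s):=s^{-a-1}\sum_{j\geq0}b_j(\alpha s)^{2j}$ solves $\phi''=(\alpha^2+\mu s^{-2})\phi$. Let
$\tilde\phi_\alpha=s^{a+2}(1+O(s^2))$ be the second Frobenius solution. The coefficient $m_j$ of
$\alpha^j$ in $e^{\alpha x_1}\phi_\alpha$ is a mode of weight $j-1$. We show that the interaction of
$m_2$ and $m_{2a+2}$ produces a logarithm.

Set $H:=s^{a-2}\phi_\alpha\phi_\beta$. The equation $\mathcal{L}v=e^{(\alpha+\beta)x_1}H$ has the solution
\begin{equation}
\label{eq_var}
\frac{e^{(\alpha+\beta)x_1}}{2a+3}\Big[\tilde\phi_{\alpha+\beta}\int\phi_{\alpha+\beta}H\,ds
-\phi_{\alpha+\beta}\int\tilde\phi_{\alpha+\beta}H\,ds\Big],
\end{equation}
where the Laurent series are integrated term by term. The second integrand is even in $s$. The
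only logarithm therefore comes from the residue
$\mathcal{P}(\alpha,\beta):=\mathrm{Res}_{s=0}(\phi_{\alpha+\beta}H)$, which is a homogeneous polynomial of
degree $2a+4$. Put $\phi:=\phi_1$, so that $\phi_\beta(s)=\beta^{a+1}\phi(\beta s)$. Taylor expansion
gives
$$ \mathcal{P}\big(\alpha,1-\tfrac\alpha2\big)=\big(1-\tfrac{\alpha^2}{4}\big)^{a+1}\,
\mathrm{Res}_{s=0}\Big[s^{-3}(1+b_1\alpha^2s^2)\Big(\phi^2+\frac{\alpha^2s^2}{4}(\phi\phi''-\phi'^2)\Big)\Big]
+O(\alpha^4). $$
Write $W:=\phi^2=\sum_jW_js^j$, where $j=-2a-2,-2a,\dots$, and $Q:=1+\mu s^{-2}$. The identity
$W'''=4QW'+2Q'W$ yields
$$ (j-1)(j+2a+2)(j-2a-4)W_j=4(j-2)W_{j-2}. $$
Since $W_{-2a-2}=1$, we get $W_0\neq0$ and $W_2=0$. The constant term of
$\phi\phi''-\phi'^2=2QW-\frac12W''$ is thus $2W_0$. With $b_1=-\frac{1}{2(2a+1)}$ we obtain
$$ \mathcal{P}\big(\alpha,1-\tfrac\alpha2\big)=\frac{aW_0}{2a+1}\alpha^2+O(\alpha^4). $$
Hence the coefficient of $\alpha^2\beta^{2a+2}$ in $\mathcal{P}$ is not zero. Taking this coefficient in
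Eq.~(\ref{eq_var}), we find a smooth solution $\tilde v$ of
\begin{equation}
\label{eq_second}
\mathcal{L}v=F''(\chi_0)m_2m_{2a+2}=F''(\kappa)s^{a-2}m_2m_{2a+2}
\end{equation}
which is the sum of a homogeneous function of degree $a+2$ and a nonzero multiple of
$s^{a+2}\log s$.

Suppose that $\Omega$ is a $C^2$ linearizing map. Its derivative at $0$ commutes with the semigroup,
so after composing with $\Omega'(0)^{-1}$ we may assume $\Omega'(0)=1$. We insert
$\Omega(\mathbf{S}(\tau)\mathbf{f})$ into Eq.~(\ref{eq_mild}) and differentiate at $\mathbf{f}=0$ in the directions $m_2$
and $m_{2a+2}$. It follows that $e^{-(2a+2)\tau}\Omega''(0)(m_2,m_{2a+2})$ represents another solution of
Eq.~(\ref{eq_second}). Subtracting it from $\tilde v$, we obtain $\mathbf{f},\mathbf{g}\in\mathcal{H}^k$ with
$\mathbf{g}\neq0$ and
$$ e^{(2a+2)\tau}\mathbf{S}(\tau)\mathbf{f}=\mathbf{f}+\tau\mathbf{g}. $$
For $a\in\mathbb{N}$ the modes contain no logarithms. By Lemma~\ref{lem_fourier} and $\omega\geq2a+2$, the
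left--hand side is a finite sum of real exponentials plus $O((1+\tau)^{1/2})$. This is a
contradiction.
\end{proof}

For instance, the quintic equation can be linearized for every $k>\frac d2$, and the cubic
equation exactly for $\frac d2<k<\frac d2+3$. In contrast to Theorem~\ref{thm_global}, this result is
local. The sideways evolution is ill--posed for nonradial data when $d\geq2$, and we do not know
whether a global conjugacy exists without symmetry.

\end{document}
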